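\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{mann}{Mann's Theorem}
\newtheorem*{kvfr}{Theorem of Kvarda and Freedman}
\newtheorem*{corr}{Correspondence Principle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\wh}{\widehat}
\newcommand{\qand}{\quad \textrm{and} \quad}

\numberwithin{equation}{section}

\begin{document}

\title{Mann's theorem fails for sets of lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11B05; Secondary: 11B13, 06A07}
\keywords{Schnirelmann density, the $\alpha+\beta$ theorem, magnification ratios}

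\begin{abstract}
In 1963 Kvarda extended the Schnirelmann density to subsets of $\bN^d$. The
addition theorems of Schnirelmann and Schur are known to hold for her density
in every dimension. We show that Mann's $\alpha+\beta$ theorem does not: for
every $d \geq 209$ there are sets of densities at least $24/25$ and $1/26$ whose
sum has density less than $24/25+1/26$. Along a sequence of densities, our
examples also show that the loss in the Schur--Freedman inequality is of the
right order.

We further prove that Mann's theorem in its usual stronger form, where only the
sum of the two counting functions is bounded from below, fails in every
dimension $d \geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General comments}
Let $\bN = \{0,1,2,\ldots\}$ and order $\bZ^d$ coordinatewise. By a
\emph{downset} we shall mean a finite non-empty set $D \subset \bN^d$ such that
$0 \leq x \leq y$ and $y \in D$ imply $x \in D$. The \emph{density} of a set
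$A \subset \bN^d$ which contains the origin is
\[
\sigma(A) = \inf\Big\{ \frac{|A \cap D|-1}{|D|-1} \, : \,
\textrm{$D$ is a downset and $|D| \geq 2$} \Big\}.
\]
This definition is due to Kvarda \cite{Kv63}. For $d=1$ the downsets are the
intervals $\{0,\ldots,n\}$, and $\sigma$ is the Schnirelmann density. The growth
of density under addition is recorded by the \emph{impact function}
\[
\cI_d(\alpha,\beta) = \inf\Big\{ \sigma(A+B) \, : \,
\sigma(A) \geq \alpha \qand \sigma(B) \geq \beta \Big\},
\]
where $A$ and $B$ range over the subsets of $\bN^d$ which contain the origin.
The central result in dimension one was proved by Mann \cite{Mann} in 1942
(see also \cite{AS} and \cite{Dyson}).

\begin{mann}
Let $0 \leq \gamma \leq 1$ and let $A, B \subset \bN$ contain $0$. If
\begin{equation}
\label{joint}
|A \cap D| + |B \cap D| - 2 \geq \gamma \cdot (|D|-1)
\quad \textrm{for every downset $D$},
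\end{equation}
then $\sigma(A+B) \geq \gamma$. In particular,
\begin{equation}
\label{alphabeta}
\sigma(A+B) \geq \min\big(1,\sigma(A)+\sigma(B)\big).
\end{equation}
\end{mann}

Inequality \eqref{alphabeta} is known as the \emph{$\alpha+\beta$ theorem}. Its
classical predecessors were extended to all dimensions by Kvarda \cite{Kv63},
who proved the first two assertions below, and by Freedman \cite{Fr66}, who
proved the third.

\begin{kvfr}
Let $d \geq 1$ and $0 \leq \alpha, \beta \leq 1$. Then
$\cI_d(\alpha,\beta) \geq \alpha+\beta-\alpha\beta$. If $\alpha + \beta \geq 1$,
then $\cI_d(\alpha,\beta) = 1$. If $\alpha+\beta < 1$, then
\begin{equation}
\label{freedman}
\cI_d(\alpha,\beta) \geq \frac{\alpha}{1-\beta}
= \alpha + \beta - \frac{\beta \cdot (1-\alpha-\beta)}{1-\beta}.
\end{equation}
\end{kvfr}

These results leave the problem whether Mann's Theorem itself is valid in
$\bN^d$, and in particular whether the last term in \eqref{freedman} can be
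removed. To our knowledge it has remained open since then. The aim of this paper
is to answer both questions in the negative.

\subsection{A correspondence principle for sumsets}
\label{subsec:corr}
As in the work of Bj\"orklund and Fish \cite{BF}, a density inequality for a
sumset is traded for an inequality in which the summands \emph{act} on the
subsets of an auxiliary space, and one then asks by how much these subsets are
magnified.

Our auxiliary space is a downset $F$, on which $\bN^d$ acts by translations,
with the points that leave $F$ discarded. Since \eqref{alphabeta} is symmetric
in the two summands, we let a \emph{pair} $(A,B)$ act on a \emph{pair} $(X,Y)$
of subsets of $F$. We define its image and its \emph{magnification ratio} by
\[
N(X,Y) = \big( (X+B) \cup (A+Y) \big) \cap F
\qand
c(X,Y) = \frac{|N(X,Y)|}{|X|+|Y|}.
\]
If $X$ and $Y$ consist of the non-zero points of $A \cap F$ and $B \cap F$, then
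$N(X,Y)$ consists of the non-zero points of $(A+B) \cap F$. Hence Mann's Theorem
can only fail in the presence of a pair with magnification ratio less than one.
We shall go in the opposite direction and build sumsets out of such a pair.

\begin{definition}[System]
An \emph{$(\alpha,\beta)$-system} on a downset $F$ consists of four sets
$A,B,X,Y \subset F$ such that
\begin{equation}
\label{system}
\begin{aligned}
|A \cap D| - 1 &\geq \alpha \cdot (|D|-1), &\qquad |X \cap D| &\geq \alpha \cdot |D|, \\
|B \cap D| - 1 &\geq \beta \cdot (|D|-1), &\qquad |Y \cap D| &\geq \beta \cdot |D|
\end{aligned}
\end{equation}
for every downset $D \subset F$. The points of $F \setminus N(X,Y)$ are called
the \emph{gaps} of the system.
\end{definition}

The advantage of a system is that the sets which act may differ from the sets
which are acted upon. The following principle, proved in the Appendix, shows
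that this freedom can be bought with extra dimensions.

\begin{corr}
Suppose that there is an $(\alpha,\beta)$-system with at least $k$ gaps on a
downset $F \subset \bN^r$. Then
\[
\cI_{r+T}(\alpha,\beta) \leq 1 - \frac{k \cdot T}{(T+1) \cdot |F| - 1}
\]
for every integer $T \geq 1$.
\end{corr}

\subsection{Statements of the main results}
For an integer $q \geq 26$, we set
\[
\alpha_q = 1 - \frac{207}{199q+1} \qand \beta_q = \frac{1}{q},
\]
so that
\begin{equation}
\label{zeta}
\zeta_q := 1 - \alpha_q - \beta_q = \frac{8q-1}{q \cdot (199q+1)} > 0.
\end{equation}
In particular, $\alpha_{26} = 24/25$, $\beta_{26} = 1/26$ and
$\zeta_{26} = 1/650$.

\begin{theorem}
\label{thm1}
For every integer $q \geq 26$, there is an $(\alpha_q,\beta_q)$-system with at
least $8$ gaps on a downset $F \subset \bN^2$ with $199q+1$ points.
\end{theorem}

By \eqref{zeta}, such a system has
$|N(X,Y)| < (\alpha_q+\beta_q) \cdot |F| \leq |X|+|Y|$, so its magnification
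ratio is less than one. If $T \geq 8q-1$, then
\[
\frac{8T}{(T+1) \cdot |F| - 1} > \frac{T}{T+1} \cdot \frac{8}{|F|}
\geq \frac{8q-1}{q \cdot |F|} = \zeta_q,
\]
and the Correspondence Principle gives the following conclusion.

\begin{corollary}
\label{cor1}
If $q \geq 26$ and $d \geq 8q+1$, then
$\cI_d(\alpha_q,\beta_q) < \alpha_q+\beta_q$. In particular, for every
$d \geq 209$ there are sets $A, B \subset \bN^d$, containing the origin, such
that
\[
\sigma(A) \geq \frac{24}{25}, \quad \sigma(B) \geq \frac{1}{26}
\qand
\sigma(A+B) < \frac{24}{25} + \frac{1}{26} < 1.
\]
\end{corollary}

As $T \to \infty$, the lower bound on
$\alpha_q+\beta_q - \cI_{2+T}(\alpha_q,\beta_q)$ which comes from the
Correspondence Principle tends to
\[
\frac{8}{|F|} - \zeta_q = \frac{\zeta_q}{8q-1} > \frac{\beta_q \zeta_q}{8}.
\]
Together with \eqref{freedman}, this determines the size of the failure up to an
absolute constant.

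\begin{corollary}
\label{cor2}
For every $q \geq 26$ and all sufficiently large $d$, we have
\[
\frac{1}{8} \cdot \beta_q \zeta_q
\leq \alpha_q + \beta_q - \cI_d(\alpha_q,\beta_q)
\leq \frac{26}{25} \cdot \beta_q \zeta_q.
\]
\end{corollary}

The first assertion of Mann's Theorem breaks down already in the plane, so it
holds in $\bN^d$ if and only if $d = 1$.

\begin{theorem}
\label{thm2}
For every $d \geq 2$, there are sets $A, B \subset \bN^d$, containing the
origin, which satisfy \eqref{joint} with $\gamma = 108/109$, while
\[
\sigma(A+B) \leq \frac{1277}{1289} < \frac{108}{109}.
\]
\end{theorem}

The dimension in Corollary \ref{cor1} has not been optimized. This paper does
not decide whether \eqref{alphabeta} holds for $2 \leq d \leq 208$, nor whether
it holds in all dimensions when $\sigma(A) = \sigma(B)$.

\subsection{Connection to earlier works}
A density for planar sets was introduced earlier by Cheo \cite{Cheo}, who tested
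a set on rectangles only. Kvarda's density tests it on all downsets, so a lower
bound on $\sigma(A)$ is a much stronger hypothesis. Besides the results quoted
above, Kvarda \cite{Kv65} extended to $\bN^d$ an inequality of Mann in which one
of the two densities is computed with the denominator $|D|$ in place of $|D|-1$.
Our examples exploit exactly this difference of one point. More recently,
Nathanson \cite{Na} proved Schnirelmann's inequality for partially ordered
groups. Since $\bZ^d$ is such a group, Mann's Theorem has no general extension
to that setting either.

Magnification ratios go back to Pl\"unnecke \cite{Pl}, and their modern
treatment is due to Petridis \cite{Pe}. Bj\"orklund and Fish \cite{BF} studied
them for group actions and combined them with a correspondence principle and
with an integration over level sets. Our argument has a similar outline,
although we run it backwards, to refute an inequality, and need neither ergodic
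theory nor Petridis' lemma. In the positive direction, Bulinski \cite{Bu} has
proved Pl\"unnecke inequalities for lower densities in $\bN^2$ which are defined
by downsets.

\subsection{An outline of the proof of Theorem \ref{thm1}}
The proof rests on three propositions. The first one replaces sets by
integer-valued functions, the second one describes a planar phenomenon which has
no counterpart on the line, and the third one supplies the functions that we
need. If $f$ is a function and $E$ is a finite set, we write
$f(E) = \sum_{\xi \in E} f(\xi)$. We denote by $\chi_E$ the indicator function
of $E$ and by $\delta_\xi$ that of $\{\xi\}$.

\subsubsection{Cells and level sets}
Cut $\bN$ into consecutive intervals $I_0, I_1, \ldots$ of positive lengths
$\ell_0, \ell_1, \ldots$, with $\ell_0 \geq 2$. The \emph{cell} of a point
$\xi = (i,j)$ in $\bN^2$ is the horizontal segment
$\wh{\xi} = I_i \times \{j\}$, and we put $\ell(\xi) = \ell_i$. For
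$E \subset \bN^2$, let $\wh{E}$ be the union of the cells of the points of $E$.
If $E$ is a downset, then so is $\wh{E}$.

Fix a downset $K \subset \bN^2$. Given $f : K \to \bZ$ with
$0 \leq f \leq \ell$, we let $S(f) \subset \wh{K}$ be the set which consists of
the $f(\xi)$ leftmost points of $\wh{\xi}$, for every $\xi$ in $K$.

\begin{proposition}
\label{prop:cells}
Let $f,g : K \to \bZ$ satisfy $0 \leq f,g \leq \ell$, and let
$w : \wh{K} \to \bR$ be non-increasing from left to right within each cell.
\begin{enumerate}[\upshape (i)]
\item Let $z \in K$, and suppose that
\[
f(\xi) + g(z-\xi) \leq \ell(\xi) = \ell(z-\xi)
\quad \textrm{whenever $0 \leq \xi \leq z$}.
\]
Then the rightmost point of $\wh{z}$ does not belong to $S(f)+S(g)$.
\item If $w(\wh{E}) \geq 0$ for every downset $E \subset K$, then $w(D) \geq 0$
for every downset $D \subset \wh{K}$.
\item If $w \geq 0$ on the vertical axis and $w(\wh{E}) \geq w(0)$ for every
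downset $E \subset K$, then $w(D) \geq w(0)$ for every downset
$D \subset \wh{K}$.
\end{enumerate}
\end{proposition}

\subsubsection{A truncated square}
Let $m$ and $k$ be integers with $2 \leq k \leq m-2$, and put $n = 2m-1-k$. We
define
\[
P = \big\{ (i,j) \in \bN^2 \, : \, i,j \leq m-1, \ i+j \leq n \big\}
\qand
P_t = \big\{ (i,j) \in P \, : \, i+j = t \big\},
\]
and we let $R$ be the triangle $P_0 \cup \ldots \cup P_{m-k}$. Then
\[
|P| = m^2 - \binom{k}{2}, \quad |P_n| = k \qand |R| = \binom{m-k+2}{2},
\]
and every point of $P$ lies below a point of $P_n$. We define two functions on
$\bZ^2$ by
\[
u = \chi_{P_{m-1}} - \chi_{P_m} \qand v = \chi_{P_{m-k-1}} - \chi_{P_{m-k}}.
\]

\begin{proposition}
\label{prop:square}
Let $E \subset P$ be a downset.
\begin{enumerate}[\upshape (i)]
\item If $z \in P_n$ and $\xi \in \bZ^2$ satisfy $\xi \leq z$, then
$u(\xi) + v(z-\xi) = 0$.
\item We have $u(E) \geq 0$, and $u(E) \geq 1$ if $E$ meets $P_{m-1}$.
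\item We have $v(E) = -1$ if $R \subset E$, and $v(E) \geq 0$ otherwise.
\item If $|E \cap P_n| = s \geq 1$, then $|E| \geq (m-k+1)(m+s-1)$, and $E$
meets at least $m-k+s$ rows and at least $m-k+s$ columns.
\end{enumerate}
\end{proposition}

By (i), we may add $u$ to one summand and $v$ to the other without filling any
of $k$ different gaps. By (ii), the first summand then gains a point even on the
bottom row of $P$. By (iii), the second summand loses only one point, and only
on downsets which contain the whole triangle $R$.

\subsubsection{Attaching a tail}
We spend the point gained on the bottom row by prolonging this row, and by
placing a cell of length one at its midpoint $p = (19,0)$.

\begin{proposition}
\label{prop:tail}
There exist a downset $K \subset \bN^2$ with $200$ points, a set $Z \subset K$
with $8$ points, and functions $a,y : K \to \{-1,0,1\}$ with the following
properties.
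\begin{enumerate}[\upshape (i)]
\item The only point of $K$ with first coordinate $19$ is $p$, and
$a(p) = y(p) = 0$. The first coordinate of each point of $Z$ is either at most
$13$ or equal to $38$.
\item If $z \in Z$ and $0 \leq \xi \leq z$, then $a(\xi) + y(z-\xi) = 0$.
\item For every downset $E \subset K$, we have
\[
y(E) \geq \chi_E(p) \qand -25 \cdot a(E) \leq |E|-1.
\]
\item For every downset $E \subsetneq K$, we have
$25 \cdot |Z \cap E| \leq |E \setminus \{p\}|$.
\end{enumerate}
\end{proposition}

\subsubsection{Proof of Theorem \ref{thm1}}
Let $K$, $Z$, $a$ and $y$ be as in Proposition \ref{prop:tail}. We choose
$\ell_{19} = 1$ and $\ell_i = q$ for $i \neq 19$, so that $F = \wh{K}$ has
$199q+1$ points. Put $e = \chi_{K \setminus \{p\}}$ and define
\begin{align*}
A &= S(\ell - e + a), & X &= S(\ell - e - \chi_Z), \\
B &= S(e + \delta_0), & Y &= S(e + y).
\end{align*}
All four functions lie between $0$ and $\ell$.

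Let $z \in Z$ and $0 \leq \xi \leq z$. By Proposition \ref{prop:tail} (i), we
have $\ell(\xi) = \ell(z-\xi)$ and $e(\xi) = e(z-\xi)$. Moreover,
\[
a(\xi) + y(z-\xi) = 0 \qand -\chi_Z(\xi) + \delta_0(z-\xi) \leq 0.
\]
By Proposition \ref{prop:cells} (i), the rightmost point of $\wh{z}$ lies
neither in $A+Y$ nor in $X+B$. This gives $8$ gaps.

It remains to verify \eqref{system}. The sets $A$ and $B$ contain every point of
$F$ on the vertical axis. We apply Proposition \ref{prop:cells} (iii) to
$\chi_A - \alpha_q$ and $\chi_B - \beta_q$, and Proposition \ref{prop:cells} (ii)
to $\chi_X - \alpha_q$ and $\chi_Y - \beta_q$. It is thus enough to consider
$D = \wh{E}$, where $E \subset K$ is a downset. Write
\[
M = |E \setminus \{p\}| \qand \varepsilon = \chi_E(p),
\quad \textrm{so that} \quad |D| = qM + \varepsilon.
\]
For the two sparse sets, we have
\[
|B \cap D| - 1 = M \geq \frac{|D|-1}{q}
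\qand
|Y \cap D| = M + y(E) \geq M + \varepsilon \geq \frac{|D|}{q}.
\]

For the two dense sets, put $\eta = 1-\alpha_q$ and $\nu = q\eta - 1$. Then
$199\nu + \eta = 8$, and since $q \geq 26$, we have $\eta \leq 1/25 \leq \nu$.
Proposition \ref{prop:tail} (iii) gives
\[
|D \setminus A| = M - a(E) \leq M + \frac{M + \varepsilon - 1}{25}
\leq M + \nu M + \eta \cdot (\varepsilon-1) = \eta \cdot (|D|-1),
\]
which is the inequality required of $A$. Finally, we have
$|Z \cap E| \leq \nu M + \eta\varepsilon$. Indeed, this follows from
Proposition \ref{prop:tail} (iv) if $E \neq K$, and both sides equal $8$ if
$E = K$. Hence
\[
|D \setminus X| = M + |Z \cap E| \leq M + \nu M + \eta \varepsilon = \eta \cdot |D|,
\]
which is the inequality required of $X$. \qed

\subsection{An outline of the proof of Theorem \ref{thm2}}
Under the hypothesis \eqref{joint}, a surplus in one summand may offset a
deficit in the other, and no tail is needed. We place a truncated square on each
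axis. Each of them gains a point, while the corresponding loss near the origin
is incurred only once.

\begin{proposition}
\label{prop:arms}
There exist a downset $K \subset \bN^2$ with $645$ points, a set $Z \subset K$
with $12$ points, and functions $a,b : K \to \{-1,0,1\}$ with the following
properties.
\begin{enumerate}[\upshape (i)]
\item We have $a(0) = 0$, and $b \geq 0$ on the vertical axis.
\item If $z \in Z$ and $0 \leq \xi \leq z$, then $b(\xi) + a(z-\xi) \leq 0$.
\item For every downset $E \subset K$, the integer $h(E) = 1 - a(E) - b(E)$
satisfies $55 \cdot h(E) \leq |E|$.
\end{enumerate}
\end{proposition}

\subsubsection{Proof of Theorem \ref{thm2}}
Let $K$, $Z$, $a$ and $b$ be as in Proposition \ref{prop:arms}, and let all cells
have length $2$. Put $\gamma = 108/109$ and
\[
F = \wh{K}, \quad A_o = S(1+a), \quad B_o = S(1+b) \qand
w = \chi_{A_o} + \chi_{B_o} - \gamma.
\]
By Proposition \ref{prop:arms} (i), both sets contain the origin and $w$ is
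positive on the vertical axis. For every downset $E \subset K$, we have
\[
w(\wh{E}) - w(0) = \frac{2|E|-1}{109} - h(E).
\]
This is clearly non-negative if $h(E) \leq 0$. It is also non-negative if
$h(E) \geq 1$, because then
\[
2|E|-1 \geq 110 \cdot h(E) - 1 \geq 109 \cdot h(E).
\]
By Proposition \ref{prop:cells} (iii), the sets $A_o$ and $B_o$ satisfy the
inequality in \eqref{joint} for every downset $D \subset F$. By
Proposition \ref{prop:cells} (i), their sum misses at least $12$ of the $1290$
points of $F$.

We now view $F$ as a downset in $\bN^d$, and obtain $A$ and $B$ by adjoining
$\bN^d \setminus F$ to $A_o$ and $B_o$. A point of $D \setminus F$ contributes
$2$ to the left hand side of \eqref{joint} and $\gamma$ to the right hand side,
so \eqref{joint} holds for all downsets $D$. Since $F$ is a downset, $A+B$ and
$A_o+B_o$ agree on $F$. Hence $\sigma(A+B) \leq 1277/1289$, and this is less
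than $\gamma$ because $12 \cdot 109 > 1289$. \qed

\subsection{An overview of the paper}
Sections \ref{sec:cells} and \ref{sec:square} contain the two general tools,
Proposition \ref{prop:cells} and Proposition \ref{prop:square}. In
Sections \ref{sec:tail} and \ref{sec:arms} we specialize the truncated square to
$(m,k) = (14,7)$ and $(m,k) = (15,6)$, and deduce Proposition \ref{prop:tail}
and Proposition \ref{prop:arms}. The Appendix treats the Correspondence
Principle.

\section{Proof of Proposition \ref{prop:cells}}
\label{sec:cells}

\subsection{Reflection in a gap}
Part (i) is a form of Schnirelmann's reflection argument. Let $z^*$ be the
rightmost point of $\wh{z}$. The points $x$ with $0 \leq x \leq z^*$ are
precisely those in the cells $\wh{\xi}$ with $0 \leq \xi \leq z$. Since
$\ell(\xi) = \ell(z-\xi)$ for all such $\xi$, the map $x \mapsto z^* - x$ sends
the $r$-th point from the left in the cell of $\xi$ to the $(\ell(\xi)+1-r)$-th
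point from the left in the cell of $z - \xi$. If the former point were in $S(f)$
and the latter in $S(g)$, we would have
\[
f(\xi) + g(z-\xi) \geq r + \big(\ell(\xi)+1-r\big) > \ell(\xi),
\]
contrary to the assumption.

\subsection{Integration over level sets}
Let $D \subset \wh{K}$ be a downset, and let
\[
\theta(\xi) = \frac{|D \cap \wh{\xi}\,|}{\ell(\xi)}, \quad \xi \in K,
\]
be the average of $\chi_D$ over the cell of $\xi$. This function is
non-increasing in the second coordinate, since the cells in a column lie over
the same interval. It is non-increasing in the first coordinate, since
$\theta(i+1,j) > 0$ forces $\theta(i,j) = 1$. Hence every level set
\[
E_t = \big\{ \xi \in K \, : \, \theta(\xi) \geq t \big\}, \quad 0 < t \leq 1,
\]
is a downset or empty. The set $D \cap \wh{\xi}$ is an initial segment of
$\wh{\xi}$ and $w$ is non-increasing on $\wh{\xi}$, so
$w(D \cap \wh{\xi}\,) \geq \theta(\xi) \cdot w(\wh{\xi}\,)$. Therefore
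\begin{equation}
\label{levels}
w(D) \geq \sum_{\xi \in K} \theta(\xi) \cdot w(\wh{\xi}\,)
= \int_0^1 w(\wh{E_t}) \, dt.
\end{equation}
This proves (ii). It also proves (iii) when $\theta(0) = 1$, because then none
of the sets $E_t$ is empty.

Assume now that the hypotheses of (iii) hold and that $\theta(0) < 1$. Then $D$
only meets cells over $I_0$. Let $E \subset \{0\} \times \bN$ be the downset of
those $\xi$ whose cells meet $D$. For $\xi \in E$, let $x_\xi$ be the leftmost
point of $\wh{\xi}$, which lies on the vertical axis, and put
\[
\theta'(\xi) = \frac{|D \cap \wh{\xi}\,| - 1}{\ell_0 - 1}.
\]
Comparing averages on $\wh{\xi} \setminus \{x_\xi\}$ as before, we get
\[
w(D \cap \wh{\xi}\,) \geq
(1-\theta'(\xi)) \cdot w(x_\xi) + \theta'(\xi) \cdot w(\wh{\xi}\,).
\]
The sets $E'_t = \{ \xi \in E : \theta'(\xi) \geq t \}$ are downsets for
$0 < t \leq \theta'(0)$ and are empty for larger $t$. We sum over $\xi \in E$ and
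discard the non-negative terms $(1-\theta'(\xi)) \cdot w(x_\xi)$ with
$\xi \neq 0$. This gives
\[
w(D) \geq (1-\theta'(0)) \cdot w(0) + \int_0^{\theta'(0)} w(\wh{E'_t}) \, dt
\geq w(0),
\]
and (iii) follows. \qed

\section{Proof of Proposition \ref{prop:square}}
\label{sec:square}
The points of $P_n$ are $(n-j,j)$ with $m-k \leq j \leq m-1$. In particular,
both of their coordinates are at least $m-k$.

(i) If $\xi$ has a negative coordinate, then $u(\xi) = 0$. In this case $z-\xi$
has a coordinate larger than $m-k$, so $v(z-\xi) = 0$ as well. Otherwise $\xi$
and $z-\xi$ both lie in $P$, and $\xi \in P_t$ if and only if
$z - \xi \in P_{n-t}$. The claim follows since
\[
n - (m-1) = m-k \qand n - m = m-k-1.
\]

(ii) This is clear if $E$ does not meet $P_m$, so assume that it does. Both
coordinates of a point in $P_m$ are positive. Subtract $(0,1)$ from every point
of $E \cap P_m$, and also subtract $(1,0)$ from the leftmost one. We obtain
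$|E \cap P_m| + 1$ distinct points of $E \cap P_{m-1}$, and thus $u(E) \geq 1$.

(iii) If $R \subset E$, then $v(E) = (m-k) - (m-k+1) = -1$. Otherwise $E$ misses
some point $(i_o,j_o)$ of $P_{m-k}$. Subtract $(0,1)$ from the points of
$E \cap P_{m-k}$ whose first coordinate is less than $i_o$, and subtract $(1,0)$
from the others. This maps $E \cap P_{m-k}$ injectively into $E \cap P_{m-k-1}$,
and thus $v(E) \geq 0$.

(iv) Let $j_1 < \ldots < j_s$ be the second coordinates of the points of
$E \cap P_n$. The rectangle below $(n-j_1,j_1)$ is contained in $E$ and has
\[
(n-j_1+1)(j_1+1) \geq m \cdot (m-k+1)
\]
points, since the left hand side is concave in $j_1$ and equality holds at
$j_1 = m-k$ and $j_1 = m-1$. Each of the rows $j_2,\ldots,j_s$ contains at least
$m-k+1$ further points of $E$, which gives the bound on $|E|$. Finally, $E$
meets the rows $0,\ldots,j_s$, and $j_s \geq m-k+s-1$. The statement about
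columns follows by symmetry. \qed

\section{Proof of Proposition \ref{prop:tail}}
\label{sec:tail}
We take $m = 14$ and $k = 7$. Then $n = 20$, $|P| = 175$ and $|R| = 36$, and $28$
of the points of $R$ lie off the horizontal axis. Put $z_o = (38,0)$ and define
\[
K = P \cup \big\{ (i,0) \, : \, 14 \leq i \leq 38 \big\}
\qand
Z = P_{20} \cup \{z_o\},
\]
together with
\[
a = v - \delta_{(25,0)} \qand y = u + \delta_{(31,0)} - \delta_{(32,0)}.
\]
Then $|K| = 200$ and $|Z| = 8$, and property (i) is immediate.

\subsection{Proof of (ii)}
If $z \in P_{20}$, then $\xi$ and $z - \xi$ lie in $P$, where $a = v$ and
$y = u$, so Proposition \ref{prop:square} (i) applies. If $z = z_o$, only the
horizontal axis is involved. The non-zero values of $a$ and $y$ on this axis are
\begin{align*}
a(6,0) &= 1, & a(7,0) &= -1, & a(25,0) &= -1, \\
y(32,0) &= -1, & y(31,0) &= 1, & y(13,0) &= 1,
\end{align*}
and thus $a(i,0) + y(38-i,0) = 0$ for $0 \leq i \leq 38$.

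\subsection{Proof of (iii)}
Let $E \subset K$ be a downset. If $E$ contains $(32,0)$, then it contains
$(31,0)$, so $y(E) \geq u(E \cap P)$. If $E$ contains $p$, then it contains the
point $(13,0)$ of $P_{13}$. Hence $y(E) \geq \chi_E(p)$ by
Proposition \ref{prop:square} (ii).

By Proposition \ref{prop:square} (iii), the integer $-a(E)$ is at most the number
of true statements among
\[
R \subset E \qand (25,0) \in E.
\]
The first statement implies $|E| \geq 36$, the second implies $|E| \geq 26$, and
together they imply $|E| \geq 26 + 28$. In all cases,
$-25 \cdot a(E) \leq |E| - 1$.

\subsection{Proof of (iv)}
Let $E \subsetneq K$ be a downset and put $s = |E \cap P_{20}|$. If $s = 7$, then
$P \subset E$, and $z_o \notin E$ because $E \neq K$. In this case,
\[
25 \cdot |Z \cap E| = 175 = |P| \leq |E \setminus \{p\}|.
\]
If $s \leq 6$, then
\[
|E \cap P| \geq 25s + 1.
\]
This is trivial for $s = 0$, and for $1 \leq s \leq 6$ it follows from the bound
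$|E \cap P| \geq 8 \cdot (13+s)$ in Proposition \ref{prop:square} (iv). We are
done if $z_o \notin E$. If $z_o \in E$, then $E$ also contains the $24$ points of
$K \setminus P$ other than $p$, and
\[
|E \setminus \{p\}| \geq 25s + 25 = 25 \cdot |Z \cap E|.
\]
This completes the proof of Proposition \ref{prop:tail}. \qed

\section{Proof of Proposition \ref{prop:arms}}
\label{sec:arms}
We take $m = 15$ and $k = 6$. Then $n = 23$, $|P| = 210$ and $|R| = 55$. Put
$\tau_1 = (15,0)$, $\tau_2 = (0,15)$ and $Q = \{0,\ldots,14\}^2$, and define
\[
K = Q \cup (P + \tau_1) \cup (P + \tau_2)
\qand
Z = (P_{23} + \tau_1) \cup (P_{23} + \tau_2).
\]
These unions are disjoint, so $K$ is a downset with $225 + 2 \cdot 210 = 645$
points and $|Z| = 12$. For $\xi \in K$, we set
\[
a(\xi) = v(\xi) - \chi_Z(\xi)
\qand
b(\xi) = \delta_0(\xi) + u(\xi - \tau_1) + u(\xi - \tau_2).
\]
In each formula the terms have disjoint supports, so $a$ and $b$ take values in
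$\{-1,0,1\}$. We have $a(0) = 0$, and $b$ is non-negative on the vertical axis
because $P_{15}$ does not meet this axis. This proves (i).

\subsection{Proof of (ii)}
By symmetry we may assume that $z \in P_{23} + \tau_1$. Let $0 \leq \xi \leq z$.
The second coordinate of $\xi$ is at most $14$, so $u(\xi - \tau_2) = 0$.
Proposition \ref{prop:square} (i), applied to $\xi - \tau_1 \leq z - \tau_1$,
gives $u(\xi - \tau_1) + v(z-\xi) = 0$. Hence
\[
b(\xi) + a(z-\xi) = \delta_0(\xi) - \chi_Z(z-\xi) \leq 0.
\]

\subsection{Proof of (iii)}
Let $E \subset K$ be a downset. For $i = 1,2$, the set
$E_i = (E - \tau_i) \cap P$ is a downset or empty, and we put
$s_i = |E_i \cap P_{23}|$. By symmetry we may assume that
$6 \geq s_1 \geq s_2$. We have
\[
h(E) = -v(E \cap P) + \big(s_1 - u(E_1)\big) + \big(s_2 - u(E_2)\big).
\]
If $s_i \geq 1$, then $E_i$ meets $P_{14}$. By
Proposition \ref{prop:square} (ii), we therefore have
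\[
s_i - u(E_i) \leq \max(s_i - 1,0).
\]

If $s_1 = 0$, then Proposition \ref{prop:square} (iii) shows that either
$h(E) \leq 0$, or $h(E) = 1$ and $|E| \geq |R| = 55$.

If $s_1 \geq 1$, then $E_1$ meets at least $9+s_1$ rows by
Proposition \ref{prop:square} (iv), and each of these rows contains $15$ points
of $E \cap Q$. The same proposition gives $|E_i| \geq 10 \cdot (14+s_i)$ whenever
$s_i \geq 1$. If $s_2 = 0$, then $h(E) \leq s_1$ and
\[
|E| \geq 15 \cdot (9+s_1) + 10 \cdot (14+s_1) = 275 + 25 s_1 \geq 55 s_1.
\]
If $s_2 \geq 1$, put $s = s_1+s_2 \leq 12$. Then $h(E) \leq s-1$ and
\[
|E| \geq 15 \cdot \Big(9+\frac{s}{2}\Big) + 10 \cdot (28+s)
= 415 + \frac{35}{2} \cdot s \geq 55 \cdot (s-1).
\]
This completes the proof of Proposition \ref{prop:arms}. \qed

\section{Appendix: A Correspondence Principle for sumsets}
Let $A,B,X,Y$ be an $(\alpha,\beta)$-system on a downset $F \subset \bN^r$.
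Taking $D = \{0\}$ in \eqref{system}, we see that $A$ and $B$ contain the origin
and that $\alpha, \beta \leq 1$. Let $U$ be the set of the $T$ unit vectors in
$\bN^T$, and put
\[
G = F \times \big(\{0\} \cup U\big).
\]
This is a downset in $\bN^{r+T}$ with $(T+1) \cdot |F|$ points. We define
\begin{align*}
A' &= \big(A \times \{0\}\big) \cup \big(X \times U\big) \cup \big(\bN^{r+T} \setminus G\big), \\
B' &= \big(B \times \{0\}\big) \cup \big(Y \times U\big) \cup \big(\bN^{r+T} \setminus G\big).
\end{align*}

Let $D \subset \bN^{r+T}$ be a downset. For $\omega \in \{0\} \cup U$, the slice
\[
D_\omega = \big\{ x \in F \, : \, (x,\omega) \in D \big\}
\]
is a downset or empty, and $D_0$ is not empty. By \eqref{system},
\begin{align*}
|A' \cap D| - 1
&= |A \cap D_0| - 1 + \sum_{\omega \in U} |X \cap D_\omega| + |D \setminus G| \\
&\geq \alpha \cdot \Big( |D_0| - 1 + \sum_{\omega \in U} |D_\omega| + |D \setminus G| \Big)
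= \alpha \cdot (|D|-1).
\end{align*}
Hence $\sigma(A') \geq \alpha$, and in the same way $\sigma(B') \geq \beta$.

Now let $z \in F$ and $\omega \in U$, and suppose that $(z,\omega)$ is the sum of
a point of $A'$ and a point of $B'$. Both points lie in $G$, because $G$ is a
downset. Since $\omega$ is a unit vector, one of them lies in $F \times \{0\}$
and the other in $F \times \{\omega\}$. It follows that $z$ belongs to $A + Y$ or
to $X + B$. Thus every gap $z$ of the system gives $T$ points $(z,\omega)$ of $G$
outside $A'+B'$, and
\[
\cI_{r+T}(\alpha,\beta) \leq \sigma(A'+B')
\leq \frac{|G| - kT - 1}{|G|-1}
= 1 - \frac{k \cdot T}{(T+1) \cdot |F| - 1},
\]
as claimed. \qed

\end{document}
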